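\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\g}{\mathfrak g}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}

\title{Topological triviality and Whitney irregularity\\ of bundles of matrix pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By V.~I.~Arnold's normal form, the local bifurcation diagram of a generic family of linear operators depends on the sizes of the Jordan blocks but not on the values of the eigenvalues. We prove that, up to homeomorphism, the same holds for families of matrix pencils of any size and with any number of parameters. The result covers complex, real, symmetric and Hermitian pencils, as well as bilinear and sesquilinear forms. Moreover, every diffeomorphism of the Riemann sphere of eigenvalues is induced by a homeomorphism of the space of pencils. We also show that, in contrast to the Jordan bundles, the Kronecker bundles do not form a Whitney stratification, and that our homeomorphisms cannot in general be made smooth.
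\end{abstract}

\section{Introduction}\label{s1}

All matrices are complex; real and structured pencils will appear as fixed points of finite groups of symmetries. We work in Arnold's theory of matrices depending on parameters \cite{arn}, and we start from the miniversal deformations of pencils found by Garc\'\i a-Planas and Sergeichuk \cite{gs1}.

A \emph{matrix pencil} is a pair of $m\times n$ matrices, considered up to simultaneous equivalence. Its Kronecker canonical form consists of discrete data, which are the sizes of the blocks, and continuous data, which are the eigenvalues. The pencils with the same discrete data form a \emph{bundle}. A family of pencils divides its parameter space into the preimages of the bundles. This partition is the \emph{bifurcation diagram} of the family.

Miniversal deformations reduce the study of bifurcation diagrams to one explicit family for each canonical pencil. To obtain a finite classification, one must still know that the eigenvalues of this pencil are irrelevant. For matrices this is easy, since the deformation splits according to the eigenvalues and each summand can be shifted by a scalar. For pencils, the singular blocks link all the eigenvalues together. Linear changes of the pair can normalize only three eigenvalues, so the diagram might depend on their cross-ratios. We settle this question as follows.

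\begin{itemize}
\item Every diffeomorphism $h$ of the Riemann sphere is induced by a homeomorphism of the space of pencils, which keeps the discrete data of each pencil and moves its eigenvalues by $h$ (Theorem \ref{t3.1}).
\item Up to homeomorphism, the local bifurcation diagram of a generic family depends only on the bundle and on the number of parameters. Miniversal deformations of pencils from one bundle are topologically equivalent, orbit by orbit. The same holds for real and structured pencils (Theorem \ref{t4.1}).
\item The bundles satisfy Whitney's condition (a), but not his condition (b). The latter holds along all complex bundles with at most three eigenvalues and fails along a bundle with four (Theorem \ref{t5.1}). In particular, the cross-ratios do matter up to diffeomorphism (Remark \ref{r5.1}).
\end{itemize}

For matrices under similarity, Whitney regularity was proved by Gibson \cite{gib}. For related stratifications of linear systems, regularity was studied by Ferrer, Garc\'\i a and Puerta \cite{fgp}, who proved it in special cases, and by Baraga\~na and Puerta \cite{bp}. Bifurcation diagrams of pencils with few parameters were obtained in \cite{gs2}. The closures of orbits and bundles of complex pencils were described in \cite{pok,eek,dd}, and it was proved in \cite{ddkp} that the boundary of a bundle consists of bundles of smaller dimension. For congruence bundles of small matrices, see \cite{dfkks}. To our knowledge, neither Whitney regularity nor local topological triviality had been decided for general pencils.

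The integration of controlled vector fields goes back to Thom and Mather \cite{mat}, and Bekka \cite{bek} extended it beyond Whitney stratifications. The first topologically trivial family that is not Whitney regular was found by Brian\c con and Speder \cite{bs}; their example, like ours, relies on unequal weights. Our grading by slopes is that of the Harder--Narasimhan stratification \cite{rei}. The commuting matrices in Lemma \ref{l3.1} reflect the known relation between extended Dynkin quivers and Kleinian singularities \cite{cb}.

\section{Bundles of matrix pencils}\label{s2}

Let $E$ be the space of pairs $y=(A,B)$ of $m\times n$ matrices, $m,n\ge1$. The group $G={\rm GL}_m\times{\rm GL}_n$ and its Lie algebra $\g$ act on $E$ by
\[
(S,R)\cdot y=(SAR^{-1},SBR^{-1})\quad\text{and}\quad (S,R)\cdot y=(SA-AR,\,SB-BR),
\]
respectively. We write $y\sim y'$ if $y$ and $y'$ lie in one orbit. A \emph{morphism} $(A',B')\to(A,B)$ is a pair $(S,R)$ with $SA'=AR$ and $SB'=BR$. By Kronecker's theorem, each pencil is equivalent to a direct sum, unique up to order, of the indecomposable pencils
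\[
(I,J_r(\lambda)),\quad (J_r(0),I),\quad (F_r,K_r),\quad (F_r^T,K_r^T),
\qquad
F_r=\begin{bmatrix}I_{r-1}\\0\end{bmatrix},\ \
K_r=\begin{bmatrix}0\\I_{r-1}\end{bmatrix},
\]
where $J_r(\lambda)$ is a Jordan block and $F_r,K_r$ have size $r\times(r-1)$. The first two are \emph{regular}, with eigenvalues $\lambda$ and $\infty$. The last two are \emph{singular}.

Put $\Sp=\C\cup\{\infty\}$. For a bijection $h$ of $\Sp$, let $y^h$ be the canonical form of $y$ with each eigenvalue $\mu$ replaced by $h(\mu)$. The \emph{bundle} of $y$ is the union of the orbits of all $y^h$. We also use two coarser partitions of $E$. A \emph{class} consists of all pencils with given singular summands. A \emph{piece} consists of all pencils in a class that have a given number of distinct eigenvalues.

A \emph{symmetry} of $E$ is a composition of maps of the following kinds: elements of $G$, invertible substitutions $(A,B)\mapsto(aA+bB,cA+dB)$, complex conjugation and, if $m=n$, transposition. A symmetry permutes the orbits, bundles, pieces and classes, and it transforms eigenvalues by a conformal or anticonformal map of $\Sp$. Throughout, $\Gamma$ is a finite group of symmetries and $V=E^\Gamma$ is its real subspace of fixed points. The connected components of the intersections of $V$ with orbits and bundles are called \emph{$V$-orbits} and \emph{$V$-bundles}. There are finitely many $V$-bundles, since bundles are semialgebraic.

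\begin{example}\label{e2.1}
For trivial $\Gamma$ we get the usual orbits and bundles. Groups of order two give the real, symmetric, skew-symmetric and Hermitian pencils. They also give the pairs $(A,A^T)$ and $(A,A^*)$, whose $V$-orbits are the congruence and *congruence classes of $A$.

The symmetry $(A,B)\mapsto(JAJ,-JBJ)$ with $J={\rm diag}(I,-I)$ fixes the pencils with block diagonal $A$ and block antidiagonal $B$. Those with $A=I$ are the contragredient pencils. The actions of finite subgroups of ${\rm SL}_2$ give, by the McKay correspondence, the representation spaces of the extended Dynkin quivers in which each vertex is a source or a sink.
\end{example}

The \emph{slope} of an indecomposable $a\times b$ pencil is $(a-b)/(a+b)$. Write a canonical pencil as $x=D_1\oplus\dots\oplus D_c$, where $D_i$ collects the summands of slope $\theta_i$ and $\theta_1>\dots>\theta_c$. We use two known facts.

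\begin{itemize}
\item[(K1)] \cite[\S\,3.2]{rin} Let $D'$ and $D$ be indecomposable. Every morphism $D'\to D$ is zero if $D'$ has smaller slope than $D$, or if they are regular with different eigenvalues. The endomorphisms of a singular indecomposable pencil are scalars.
\item[(K2)] \cite[Theorem 4.1]{gs1} The tangent space $\g\cdot x$ has a complement $\cP_0\oplus\cP_+$ spanned by matrix units, such that $\cP_+$ lies above the block diagonal and $\cP_0$ lies in the regular diagonal block. If $\infty$ is not an eigenvalue, then the regular block of $x+p$, $p\in\cP_0$, is $(I,\bigoplus_\mu(J_\mu+p_\mu))$. Here $J_\mu+p_\mu$ is Arnold's miniversal deformation of the Jordan matrix $J_\mu$ formed by the blocks with eigenvalue $\mu$.
\end{itemize}
In particular, each singular $D_i$ has an open orbit.

Let $W$ be the class of $x$. The block sizes and the slopes $\theta_i$ depend only on $W$. Give the $(i,j)$ block the \emph{weight} $\theta_i-\theta_j\in[-2,2]$. This defines gradings $E=\bigoplus E_k$ and $\g=\bigoplus\g_k$. For $t>0$, let $\delta_t\in G$ be the scalar $t^{\theta_i}$ on the $i$th block; it multiplies $E_k$ by $t^k$. A pencil in $E_0$ is \emph{split} if its $i$th block is a sum of indecomposables of slope $\theta_i$ for each $i$. The split pencils form an open subset of $E_0$.

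Now let $x$ be any split pencil. Choose a graded complement $\cP_0\oplus\cP_+$ to $\g\cdot x$, where $\cP_+=\bigoplus_{k>0}\cP_k$, a complement $\mathfrak m\subset\g$ to the stabilizer of $x$, and $g_0\in G$. The formula
\begin{equation}\label{chart}
y=g_0e^{\omega}\cdot(x+p+q),\qquad \omega\in\mathfrak m,\quad p\in\cP_0,\quad q=\sum_{k>0}q_k\in\cP_+,
\end{equation}
defines holomorphic coordinates near $g_0\cdot x$. We call them a \emph{chart} along $W$, and a \emph{standard chart} if $x$ is canonical and the complement is that of (K2). By (K1), we may take the chart so small that, for $k>0$,
\begin{equation}\label{iso}
\g_k\oplus\cP_k\to E_k,\quad(\eta,q_k)\mapsto\eta\cdot(x+p)+q_k,\qquad\text{is an isomorphism.}
\end{equation}
Symmetries take charts to charts; transposition reverses the order of the blocks.

\begin{lemma}\label{l2.1}
In every chart along $W$, the class $W$ is given by $q=0$.
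\end{lemma}

\begin{proof}
Clearly $x+p\in W$. Suppose that $y=x+p+q\in W$. This pencil is block upper triangular; denote its diagonal blocks again by $D_1,\dots,D_c$. We first prove $y\sim x+p$ by induction on $c$.

If $c>1$, then $\theta_1>0$ or $\theta_c<0$. After transposing, we may assume that $\theta_1>0$. Then the subpencil $D_1$ is a sum of $a$ copies of one indecomposable $D$. Since $y\in W$, (K1) gives $\dim\Hom(y,D)=a$. The quotient $y/D_1$ has a filtration with factors of smaller slope, so $\Hom(y/D_1,D)=0$. Hence the restriction $\Hom(y,D)\to\Hom(D_1,D)$ is injective, and therefore bijective. Thus the identity of $D_1$ extends to $y$, and $y\sim D_1\oplus y/D_1$. The induction hypothesis applies to $y/D_1$.

The points $\delta_t\cdot y=x+p+\sum t^kq_k$ therefore lie in the orbit of $x+p$, and they tend to $x+p$ as $t\to0$. By \eqref{iso}, $x+p$ is an isolated point of the intersection of its orbit with $x+p+\cP_+$. So $q=0$.
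\end{proof}

Thus $W$ is a submanifold, and the eigenvalues, counted with multiplicity, vary continuously on $W$. After a substitution, assume that $\infty$ is not an eigenvalue of $x$. In a standard chart, the bundle of $x$ is given by the conditions that $q=0$ and that each $J_\mu+p_\mu$ is similar to some $J_\mu+c_\mu I$. As in \cite{arn}, it follows that every bundle $Y$ is a submanifold, that the distinct eigenvalues $\mu$ are local holomorphic functions on $Y$, and that their differentials give an isomorphism
\begin{equation}\label{tangent}
T_yY/\g\cdot y\ \cong\ \bigoplus_\mu T_\mu\Sp .
\end{equation}
The $V$-bundles and $V$-orbits are submanifolds as well, being components of fixed sets of a finite group. Their tangent spaces are $T_yY\cap V$ and $(\g\cdot y)\cap V$.

For $j\le m+n$, consider the dimensions of the spaces of polynomial solutions $f(z)$ of degree at most $j$ of $(zA-B)f=0$ and of $(zA-B)^Tf=0$. These numbers are upper semicontinuous, and their common level sets are the classes. Order the classes by decreasing sum of these numbers, and the pieces in each class by increasing number of eigenvalues. Then \emph{the union of every initial segment of the list of pieces is closed}.

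In a chart along $W$, put
\begin{equation}\label{rho}
\rho=\sum_{k>0}|q_k|^{4/k},\qquad s=\rho^{1/4}.
\end{equation}
The function $\rho$ is of class $C^1$, and $|q_k|\le s^k$. A continuous vector field $\xi$ is \emph{controlled along $W$} if each point of $W$ has a neighborhood in which
\begin{equation}\label{control}
|dq_k(\xi)|\le Cs^k\log(1/s)\qquad\text{for all }k,\text{ wherever }s>0.
\end{equation}

\begin{lemma}\label{l2.2}
Condition \eqref{control} does not depend on the chart. It holds for the field $y\mapsto\eta\cdot y$ for every $\eta\in\g$.
\end{lemma}

\begin{proof}
Take two charts containing $w\in W$, and mark the data of the second by primes. Consider holomorphic functions of $(g,y)\in G\times E$ near $(1,w)$. Let $I_k$ be the ideal generated by the monomials of weight at least $k$ in the coordinates of $q(y)$. We claim that the coordinates of $q'_k(g\cdot y)$ belong to $I_k$.

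Comparing the expressions \eqref{chart} for $y$ and $g\cdot y$, we get
\[
a\cdot(b+q)=b'+q',\qquad b=x+p(y),\quad b'=x'+p'(g\cdot y),\quad q'=q'(g\cdot y),
\]
where $a\in G$ depends holomorphically on $(g,y)$. At $(1,w)$ we have $q=q'=0$, so $a$ is block lower triangular there by (K1). Hence near $(1,w)$ we can write $a=e^{-\zeta}a_-$, with $a_-$ block lower triangular and $\zeta=\sum_{k>0}\zeta_k$, $\zeta_k\in\g_k$. Then
\[
a_-\cdot(b+q)=e^{\zeta}\cdot(b'+q').
\]
Compare the components of weight $k>0$. On the left we get a linear combination of the $q_j$ with $j\ge k$, which lies in $I_k$. On the right we get $\zeta_k\cdot b'+q'_k$, plus terms of total weight $k$ in the $\zeta_j$ and $q'_j$ with $j<k$. By \eqref{iso} and induction on $k$, the coordinates of $\zeta_k$ and $q_k'$ lie in $I_k$. This proves the claim.

Put $g=1$ and use the claim in both directions. We find that $s$ and $s'$ are comparable. If \eqref{control} holds in the first chart, then Leibniz's rule gives $df(\xi)=O(s^k\log(1/s))$ for every $f\in I_k$, so \eqref{control} holds in the second. Finally, take the two charts equal and differentiate the claim in $g$ at $g=1$. This gives $dq_k(\eta\cdot y)=O(s^k)$.
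\end{proof}

\section{Deformations of eigenvalues}\label{s3}

In this section we move the eigenvalues of all pencils simultaneously. The vector fields on $\Sp$ are real and of class $C^\infty$; they need not be holomorphic.

\begin{theorem}\label{t3.1}
Let $v$ be a $\Gamma$-invariant vector field on $\Sp$ with flow $h_t$. There is a continuous flow $H_t$ on $E$ that commutes with $\Gamma$ and satisfies
\[
H_t(y)\sim y^{h_t}\qquad\text{for all }y\in E,\ t\in\R.
\]
Moreover, for every diffeomorphism $h$ of $\Sp$ there is a homeomorphism $H$ of $E$ such that $H(y)\sim y^h$ for all $y$. In particular, the closures of any two orbits in one bundle are homeomorphic.
\end{theorem}

Let $v$ be any vector field on $\Sp$, and let $y$ lie in a bundle $Y$. Put
\[
\Phi_v(y)=\{u\in T_yY\mid d\mu(u)=v(\mu)\text{ for each eigenvalue $\mu$ of }y\}.
\]
By \eqref{tangent}, this is a coset of $\g\cdot y$. A \emph{$v$-field} is a continuous vector field $\xi$ with $\xi(y)\in\Phi_v(y)$ at every point. A $v$-field on $E$ is \emph{admissible} if its restriction to each piece is locally Lipschitz and it is controlled along each class. By Lemma \ref{l2.2}, the fields $\eta\cdot y$ are admissible for $v=0$. By the same lemma, the average over $\Gamma$ of an admissible $v$-field is admissible for the average of $v$.

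\begin{proof}[Proof of Theorem \ref{t3.1}]
Lemma \ref{l3.2} below gives an admissible $v$-field of at most linear growth. Averaging makes it $\Gamma$-invariant. Its trajectories exist for all time by Peano's theorem, and they are unique by Lemma \ref{l3.3}. Hence they form a continuous flow, which commutes with $\Gamma$. By Lemma \ref{l3.3}, it moves the eigenvalues by $h_t$.

Now let $\Gamma$ be trivial. The diffeomorphisms $h$ for which $H$ exists form a group. It contains complex conjugation and all time-one maps of flows. The latter generate a nontrivial normal subgroup of the identity component of ${\rm Diff}(\Sp)$. This component is a simple group \cite{thu}, and it consists of all orientation preserving diffeomorphisms \cite{sma}. So $H$ exists for every $h$. The last assertion follows because every bijection between finite subsets of $\Sp$ extends to a diffeomorphism.
\end{proof}

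The space $\Phi_v(y)$ changes abruptly when eigenvalues collide or are absorbed by singular blocks. The next lemma shows that it can nevertheless be followed continuously.

\begin{lemma}\label{l3.1}
The map $\Phi_v$ is lower semicontinuous: if $y_j\to y$ and $u\in\Phi_v(y)$, then $\dist(u,\Phi_v(y_j))\to0$.
\end{lemma}

\begin{proof}
We have $\Phi_{v+v'}=\Phi_v+\Phi_{v'}$. Using a partition of unity and the interchange of $A$ and $B$, we may assume that $v$ is a complex-valued function with compact support in $\C$.

Identify covectors with pairs $\varphi=(P,Q)$ of $n\times m$ matrices by $\langle\varphi,(A',B')\rangle=\tr(PA'+QB')$. Then $\varphi$ annihilates $\g\cdot y$, where $y=(A,B)$, if and only if
\begin{equation}\label{conormal}
AP+BQ=0,\qquad PA+QB=0.
\end{equation}
These equations imply $AQB=-APA=BQA$. Hence $(AQ,QA)$ and $(BQ,QB)$ are endomorphisms of $y$, and the matrices $AQ$ and $BQ$ commute. Let $(a_1,b_1),\dots,(a_m,b_m)$ be their joint eigenvalues. Put
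\[
f(a,b)=\begin{cases}a\,v(b/a),&a\ne0,\\0,&a=0,\end{cases}
\qquad F(y,\varphi)=\sum_{i=1}^mf(a_i,b_i).
\]
The function $f$ is continuous on $\C^2$, since $v$ is bounded. The joint spectrum of commuting matrices is continuous, as one sees by simultaneous unitary triangularization. So $F$ is continuous on the closed set \eqref{conormal}. We claim that on this set
\begin{equation}\label{trace}
\langle\varphi,u\rangle=F(y,\varphi)\qquad\text{for all }u\in\Phi_v(y).
\end{equation}

Both sides are $G$-invariant, so let $y$ be canonical. Group its singular summands by slope and its regular summands by eigenvalue. By (K1), $AQ$ and $BQ$ are simultaneously block triangular. Thus $F$ is the sum of the contributions of the diagonal blocks $(P_{ii},Q_{ii})$ of $\varphi$, each of which satisfies \eqref{conormal} for the corresponding block of $y$. There are three cases.
\begin{itemize}
\item A singular block has an open orbit. So $Q_{ii}=0$, and the contribution is $0$.
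\item For the block $(J_0,I)$ with eigenvalue $\infty$, the matrix $Q_{ii}$ commutes with the nilpotent matrix $J_0$. So $J_0Q_{ii}$ is nilpotent, and the contribution is $0$.
\item For the block $(I,J_\mu)$, the matrix $Q_{ii}$ commutes with $J_\mu$. The joint eigenvalues are $(a,\mu a)$, where $a$ runs over the eigenvalues of $Q_{ii}$. The contribution is $v(\mu)\tr Q_{ii}$.
\end{itemize}
The space $\Phi_v(y)$ contains the vector that equals $(0,v(\mu)I)$ on each block $(I,J_\mu)$ and is zero elsewhere. This proves \eqref{trace}.

By duality, $\dist(u,\Phi_v(y_j))=|\langle\varphi_j,u\rangle-F(y_j,\varphi_j)|$ for some $\varphi_j$ of norm at most $1$ that satisfies \eqref{conormal} for $y_j$. Along every subsequence on which $\varphi_j$ converges, this tends to $0$, by \eqref{trace} and the continuity of $F$.
\end{proof}

We shall use Michael's selection theorem \cite[Proposition 1.4 and Theorem 3.2$''$]{mic}: \emph{for a lower semicontinuous map from a metric space to the nonempty closed convex subsets of a Euclidean space, every continuous selection over a closed subset, possibly empty, extends to a continuous selection over the whole space.}

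\begin{lemma}\label{l3.2}
For every $v$ there is an admissible $v$-field $\xi$ with $|\xi(y)|\le C(1+|y|)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l3.1} and Michael's theorem, there is a $v$-field on the unit sphere of $E$. Its homogeneous extension of degree one is a $v$-field $\xi$ on $E$. We improve $\xi$ by finitely many corrections of the following kind.

Let $K$ be the union of an initial segment of the list of pieces, and let $T$ be closed in $E\setminus K$. Put $\varepsilon(y)=\exp(-1/\dist(y,K))$, or $\varepsilon=1$ if $K$ is empty. Suppose that $\xi'$ is a $v$-field near $T$ with $|\xi'-\xi|<\varepsilon$ on $T$. Choose a continuous function $\psi:E\setminus K\to[0,1]$ that equals $1$ near $T$ and is supported where $\xi'$ is defined and $|\xi'-\xi|<\varepsilon$. Replace $\xi$ by $\xi+\psi(\xi'-\xi)$ outside $K$.

The result is a $v$-field on $E$. It equals $\xi'$ near $T$, it is unchanged on $K$, and it has changed by at most $\varepsilon\le1$ elsewhere. Near a point of a class contained in $K$ we have $\varepsilon=O(s^2)$, since $\dist(y,K)$ is bounded by a multiple of a positive power of $s$. So control along such a class is preserved.

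We take the classes $W$ in order. For each of them we apply Step 1 to its pieces, in order, and then Step 2.

\medskip
\noindent\emph{Step 1: making $\xi$ locally Lipschitz on a piece $\Sigma$.}
Let $K$ be the union of the earlier pieces and $T=\Sigma$. Fix $w\in\Sigma$. After a substitution, $\infty$ is not an eigenvalue of $w$. Take a standard chart centered at $w$, and let $\lambda_\mu(p)$ be the mean of the eigenvalues of $J_\mu+p_\mu$. Let $u(p)\in E$ be equal to $(0,\bigoplus_\mu v(\lambda_\mu(p))I)$ on the regular block and zero elsewhere. The field $y\mapsto g_0e^\omega\cdot u(p)$ is smooth near $w$.

At points of $\Sigma$ near $w$ we have $q=0$, and each $J_\mu+p_\mu$ has only one eigenvalue. So this field takes values in $\Phi_v$ on $\Sigma$. By adding a field $\eta\cdot y$, we make it agree with $\xi$ at $w$. A smooth partition of unity now gives a locally Lipschitz $v$-field $\xi'$ on $\Sigma$ with $|\xi'-\xi|<\varepsilon$. We extend it to $E\setminus K$ by Michael's theorem and make the correction.

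\medskip
\noindent\emph{Step 2: making $\xi$ controlled along $W$.}
Let $K$ be the union of the earlier classes and $T=W$. In a chart along $W$, put
\[
\kappa_t(\omega,p,q)=\Big(\omega,\,p,\,\sum_kt^kq_k\Big).
\]
This local diffeomorphism takes each pencil to an equivalent one. So its differential takes $\Phi_v(y)$ onto $\Phi_v(\kappa_ty)$. Also, $s(\kappa_ty)=t\,s(y)$.

For $y\notin W$ close to $W$, write $\ell=\log(1/s(y))$ and $\tau=s(y)\sqrt\ell$. Define
\[
\xi'(y)=d\kappa_\tau\big(\xi(\kappa_{1/\tau}y)\big),
\]
where $\tau$ is held constant in the differential. On $W$, put $\xi'=\xi$.

We have $s(\kappa_{1/\tau}y)=\ell^{-1/2}$. So if $y\to w\in W$, then $\kappa_{1/\tau}y\to w$, and the $\omega$- and $p$-components of $\xi'(y)$ tend to those of $\xi(w)$. Since $k\le2$, the remaining components satisfy
\[
|dq_k(\xi'(y))|\le C\tau^k=Cs^k\ell^{k/2}\le Cs^k\log(1/s).
\]
They tend to zero, and $\xi(w)$ is tangent to $W$. Thus $\xi'$ is a continuous $v$-field, and it is controlled along $W$. By Lemma \ref{l2.2}, a partition of unity combines these local fields into a controlled $v$-field near $W$ that equals $\xi$ on $W$. We make the correction, which does not change $\xi$ on $W$.

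\medskip
After the last class, $\xi$ is admissible. It differs from the initial homogeneous field by a bounded field.
\end{proof}

\begin{lemma}\label{l3.3}
Let $\xi_i$ be an admissible $v_i$-field and $c_i(t)$ a continuous real function on an interval, for $i=1,\dots,d$. Every solution of
\begin{equation}\label{ode}
\dot y=\sum_ic_i(t)\,\xi_i(y)
\end{equation}
stays in one bundle, and its eigenvalues satisfy $\dot\mu=\sum_ic_i(t)v_i(\mu)$. A solution is determined by its value at one time.
\end{lemma}

\begin{proof}
Suppose that $y(t_0)$ lies in a class $W$. For $t$ near $t_0$, \eqref{rho} and \eqref{control} give $|\dot\rho|\le C\rho\log(1/\rho)$ wherever $\rho=\rho(y(t))$ is positive. So $\log\log(1/\rho)$ has bounded derivative there. Since $\rho(y(t_0))=0$, this forces $\rho=0$ near $t_0$. Hence the class of $y(t)$ is locally constant, and therefore constant.

Consider the set of times at which the number of distinct eigenvalues of $y(t)$ is maximal. It is open, since the eigenvalues are continuous on $W$. Let $L$ be one of its components. For $t\in L$, the pencil $y(t)$ lies in a fixed piece $\Sigma$.

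Let $t_0\in L$. The fields $\xi_i$ are tangent to the bundle of $y(t_0)$, so \eqref{ode} has a local solution through $y(t_0)$ inside this bundle. They are locally Lipschitz on $\Sigma$, so by Gronwall's inequality this solution coincides with $y(t)$. Thus $y(t)$ stays in one bundle for $t\in L$, and its eigenvalues satisfy the stated equation. That equation defines a family of diffeomorphisms of $\Sp$, so the eigenvalues remain distinct at the ends of $L$. Hence $L$ is closed, and it is the whole interval.

Finally, two solutions with a common value lie in one piece, where Gronwall's inequality gives uniqueness.
\end{proof}

\section{Deformations of bifurcation diagrams}\label{s4}

A \emph{family} in $V$ is a $C^\infty$ map $f$ from a domain in $\R^k$ to $V$. Its \emph{bifurcation diagram} is the partition of this domain into the preimages of the $V$-bundles. By Thom's transversality theorem, a generic family is transversal to all $V$-bundles. A family is versal at a point if it is transversal there to the $V$-orbit. This is a stronger condition, and the deformations of \cite{gs1} satisfy it.

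\begin{theorem}\label{t4.1}
Let $f_0,f_1$ be germs at $0\in\R^k$ of families in $V$, and suppose that $f_0(0)$ and $f_1(0)$ lie in one $V$-bundle $Z$.
\begin{itemize}
\item[\rm(a)] If both families are transversal to $Z$ at $0$, then there is a germ of a homeomorphism $\Theta:(\R^k,0)\to(\R^k,0)$ such that $f_0(u)$ and $f_1(\Theta(u))$ lie in one $V$-bundle for all small $u$.
\item[\rm(b)] If both families are versal at $0$, then $\Theta$ can be chosen so that, in addition,
\[
f_1(\Theta(u))\sim f_0(u)^h
\]
for a diffeomorphism $h$ of $\Sp$ that does not depend on $u$.
\end{itemize}
\end{theorem}

\begin{proof}
We first note that
\begin{equation}\label{span}
\text{every vector in $T_xZ$ is the value at $x$ of a $\Gamma$-invariant admissible field.}
\end{equation}
Indeed, by \eqref{tangent} the vector lies in $\Phi_v(x)$ for some $v$. Take an admissible $v$-field, correct its value at $x$ by adding a field $\eta\cdot y$, and average over $\Gamma$. If the vector is tangent to the $V$-orbit, we may take $v=0$. An invariant admissible field is tangent to all $V$-bundles.

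Join $f_0(0)$ to $f_1(0)$ by a smooth path $x(t)$ in $Z$, $0\le t\le1$. Let $T_t$ be the tangent space at $x(t)$ to $Z$ in case (a), and to the $V$-orbit in case (b). Its dimension is constant. In case (b), this holds because the $\Gamma$-invariant subspaces $\g\cdot x(t)$ have constant dimension and vary continuously.

The space of surjective linear maps $\R^k\to\R^c$ is connected, unless $k=c>0$. In that case its two components are interchanged by a reflection of $\R^k$. So, after composing $f_1$ with a reflection if necessary, we can join $L_0=df_0(0)$ to $L_1=df_1(0)$ by a smooth path of linear maps $L_t:\R^k\to V$ with $L_t\R^k+T_t=V$. Put
\[
f(u,t)=x(t)+L_tu+(1-t)\big(f_0(u)-x(0)-L_0u\big)+t\big(f_1(u)-x(1)-L_1u\big).
\]
This joins $f_0$ to $f_1$, with $f(0,t)=x(t)$ and $\partial_uf(0,t)=L_t$.

By \eqref{span} and compactness, there are invariant admissible $v_i$-fields $\xi_1,\dots,\xi_d$ whose values span $T_{x(t)}Z$ for every $t$. We can choose them so that the first $e$ of them span $T_t$, where $e=d$ in case (a), and $v_1=\dots=v_e=0$ in case (b). Write $\dot x(t)=\sum c_i^0(t)\xi_i(x(t))$ with continuous $c_i^0$. Consider the linear equation
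\begin{equation}\label{homological}
\partial_uf\cdot\zeta-\sum_{i\le e}c_i\,\xi_i(f)=\sum_{i\le d}c_i^0(t)\,\xi_i(f)-\partial_tf
\end{equation}
in the unknowns $\zeta\in\R^k$ and $c_1,\dots,c_e\in\R$. For $u=0$, the left side is a surjection onto $V$ and the right side is zero. Hence for small $u$ the solution of least norm is defined, and it is a smooth function of the coefficients of \eqref{homological}. So $\zeta(u,t)$ and $c_i(u,t)$ are continuous and vanish at $u=0$. On the preimage of each piece under $f$, they are locally Lipschitz in $u$. Put $c_i=0$ for $i>e$.

Let $u(t)$ be a solution of $\dot u=\zeta(u,t)$. By \eqref{homological}, the curve $y(t)=f(u(t),t)$ satisfies
\[
\dot y=\sum_i\big(c_i^0(t)+c_i(u(t),t)\big)\,\xi_i(y).
\]
By Lemma \ref{l3.3}, it stays in one bundle. Being a path in $V$, it stays in one $V$-bundle. In particular, $(u(t),t)$ stays in the preimage of one piece, so the solutions of $\dot u=\zeta(u,t)$ are unique. They therefore depend continuously on their initial values, in both directions of time. Since $u=0$ is a solution, the map $\Theta:u(0)\mapsto u(1)$ is a germ of a homeomorphism. This proves (a).

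In case (b), the eigenvalues of $y(t)$ satisfy $\dot\mu=\sum_{i>e}c_i^0(t)v_i(\mu)$. This equation does not involve $u$, and we take for $h$ its time-one map.
\end{proof}

\begin{corollary}\label{c4.1}
Let $Z$ be a $V$-bundle of codimension $c$. Fix $x\in Z$ and a complement $N$ to $T_xZ$ in $V$. Near each point where a $k$-parameter family meets $Z$ transversally, its bifurcation diagram is homeomorphic to the product of $\R^{k-c}$ and the bifurcation diagram of $x+N$ near $x$.

In particular, the partition of $V$ into $V$-bundles is locally topologically trivial, and the closure of a $V$-bundle is a union of $V$-bundles.
\end{corollary}

\begin{proof}
Compare the given family with the family $(u,u')\mapsto x+u$ on $N\times\R^{k-c}$ by Theorem \ref{t4.1}(a). For the last assertions, apply this to the identity map of $V$ at each point of $Z$.
\end{proof}

\begin{remark}\label{r4.1}
For complex pencils, $x+N$ can be obtained from the simplest miniversal deformation of \cite{gs1} by setting one diagonal parameter equal to zero for each eigenvalue. These families, one for each bundle, give a finite and complete list of the local bifurcation diagrams of generic families.

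The corollary carries over to any space that is mapped to $V$ transversally to the $V$-orbits, since a family transversal to the induced strata then gives a family transversal to the $V$-bundles. Examples are contragredient pencils, matrix pairs under feedback equivalence, and matrix polynomials, the last through the companion linearization \cite{djkv}.
\end{remark}

\section{Deformations that violate Whitney's condition}\label{s5}

Let $X$ and $Y$ be strata, and let $x\in X$ lie in the closure of $Y$. Take sequences $x_j\in X$ and $y_j\in Y$ tending to $x$, such that the spaces $T_{y_j}Y$ tend to a limit $T$ and the lines $\R(y_j-x_j)$ tend to a limit $l$. Whitney's condition (a) at $x$ says that always $T_xX\subset T$. His condition (b) says that always $l\subset T$. Verdier's condition (w) says that
\[
\dist(u,T_yY)\le C\,|u|\,|y-x'|
\]
for all $x'\in X$ and $y\in Y$ near $x$ and all $u\in T_{x'}X$.

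For semialgebraic strata, (w) holds on an open dense subset of $X$, and it implies (b) \cite{ver}. We also need Teissier's converse \cite[Ch.~V, Theorem 1.2]{tei}: \emph{if $X$ and $Y$ are smooth irreducible locally closed complex algebraic sets with $X\subset\overline Y\setminus Y$, and {\rm(b)} holds at all points of $X$ near $x$, then {\rm(w)} holds at $x$.}

\begin{theorem}\label{t5.1}
\begin{itemize}
\item[\rm(i)] The $V$-bundles satisfy Whitney's condition {\rm(a)}.
\item[\rm(ii)] The bundles of complex pencils satisfy {\rm(w)} and {\rm(b)} along every bundle with at most three distinct eigenvalues.
\item[\rm(iii)] For all $m\ge21$ and $n\ge18$, they violate {\rm(b)} along a bundle with four distinct eigenvalues.
\item[\rm(iv)] For all $m\ge42$ and $n\ge36$, the bundles of real pencils violate {\rm(b)}.
\end{itemize}
\end{theorem}

\begin{proof}
(i) This follows from \eqref{span}, since invariant admissible fields are continuous and tangent to all $V$-bundles.

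(ii) Such a bundle $X$ is an orbit of $G\times{\rm GL}_2$, where ${\rm GL}_2$ acts by substitutions. This group preserves all bundles. So the tangent spaces of $X$ are spanned by linear vector fields that are tangent to all bundles, which gives (w).

(iii) Let $m=21$ and $n=18$, and take $x$, $X$, $y(t)$, $Y$, $U$, $P$ and $Q$ from Lemma \ref{l5.1} below. The covector $(P(t),Q(t))$ is bounded as $t\to0$ and annihilates $T_{y(t)}Y$. Hence
\[
\dist(U,T_{y(t)}Y)\ge c|t|^2\quad(c>0),\qquad\text{whereas}\qquad|y(t)-x|=O(|t|^3).
\]
So (w) fails at $x$. We have $X\subset\overline Y$ by Corollary \ref{c4.1}. By Teissier's theorem, (b) fails at points of $X$ arbitrarily close to $x$. For larger sizes, add zero rows and columns to all the matrices.

(iv) The substitution $(A,B)\mapsto(A,B+iA)$ moves the eigenvalues of $x$ into the upper half-plane. By (iii), there are $x_j\in X$ and $y_j\in Y$ tending to a common point of $X$ with all eigenvalues in the upper half-plane, and unit covectors $\varphi_j$ satisfying \eqref{conormal} for $y_j$, such that
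\[
\operatorname{Re}\,\langle\varphi_j,y_j-x_j\rangle\ge c\,|y_j-x_j|\qquad(c>0).
\]
Replace every complex entry by the corresponding real $2\times2$ block. This takes a pencil $y$ to a real pencil equivalent to $y\oplus\bar y$. It preserves \eqref{conormal} and replaces the pairing by twice its real part. For large $j$, the images of the $x_j$ lie in one real bundle, which has eight distinct eigenvalues. The images of the $y_j$ lie in one real bundle without eigenvalues, whose tangent spaces are those of the orbits. So (b) fails. Larger sizes are again obtained by adding zeros.
\end{proof}

\begin{lemma}\label{l5.1}
Let $X$ be the bundle of the $21\times18$ pencil
\[
x=(F_1,K_1)\oplus(F_3,K_3)\oplus(F_5,K_5)\oplus\big(I,\ J_2(0)\oplus J_2(1)\oplus J_2(1)\oplus2I_3\oplus\tfrac23I_3\big).
\]
There are $U\in T_xX$, a pencil $y(t)$ and a covector $(P(t),Q(t))$, the last two polynomial in $t$, such that:
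\begin{itemize}
\item[\rm(a)] $y(t)=x+O(t^3)$, and all $y(t)$ with $t\ne0$ lie in one orbit $Y$ without eigenvalues, which is therefore a bundle;
\item[\rm(b)] $(P(t),Q(t))$ satisfies \eqref{conormal} for $y(t)$;
\item[\rm(c)] $\langle(P(t),Q(t)),U\rangle=-t^2/2$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to carry out the construction for a pencil equivalent to $x$. The quadratic polynomials
\[
\alpha=-4(z-1)^2,\qquad\beta=z^2,\qquad\gamma=(z-2)(3z-2)
\]
are pairwise coprime and satisfy $\alpha+\beta+\gamma=0$. Let $e_1,e_2,e_3$ be the standard basis of $\C(t,z)^3$. Let $\Lambda$ be the $\C[t,z]$-module generated by the vectors
\begin{align*}
a_1&=e_1,&a_2&=t^{-1}e_2,&a_3&=t^{-2}e_3,\\
\tau_1&=t^2(\alpha e_2+e_3)/\beta,&\tau_2&=te_3/\alpha,&\tau_3&=t^3(\beta e_1-e_2)/\alpha,\\
\tau_4&=te_3/\gamma,&\tau_5&=t^2e_2/\gamma,&\tau_6&=t^4(\beta e_1+e_3/\gamma)/\gamma.
\end{align*}
They satisfy the relations
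\begin{equation}\label{relations}
\begin{aligned}
\beta\tau_1&=t^3(\alpha a_2+ta_3),&\alpha\tau_2&=t^3a_3,&\alpha\tau_3&=t^3(\beta a_1-ta_2),\\
\gamma\tau_4&=t^3a_3,&\gamma\tau_5&=t^3a_2,&\gamma\tau_6&=t^3(t\beta a_1+\tau_4).
\end{aligned}
\end{equation}
Hence the vectors $z^la_j$ $(l\ge0)$, $\tau_i$ and $z\tau_i$ span $\Lambda$ over $\C[t]$. They are linearly independent for each fixed $t\ne0$, and so they form a basis. To see this, look at the poles in a linear relation. Those at the root of $\beta$ exclude $\tau_1$. Those at the root of $\alpha$ exclude $\tau_3$ and then $\tau_2$. Those at the roots of $\gamma$, in the first, second and third coordinates, exclude $\tau_6$, $\tau_5$ and $\tau_4$ in turn.

(a) Put $(d_1,d_2,d_3)=(4,2,0)$. Define the degree of a vector $(f_1,f_2,f_3)$ as $\max_j(\deg_zf_j-d_j)$, where the degree of a fraction is that of its numerator minus that of its denominator. Every $\tau_i$ has degree at most $-2$. Let $M$ and $N$ consist of the elements of $\Lambda$ of degree at most $0$ and at most $-1$, respectively. They have the $\C[t]$-bases
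\[
M:\ \ z^la_j\ (l\le d_j),\ \tau_i,\ z\tau_i;\qquad\quad N:\ \ z^la_j\ (l<d_j),\ \tau_i,\ z\tau_i,
\]
with $21$ and $18$ elements. Let $y(t)=(A,B(t))$ be the matrices of the inclusion $N\to M$ and of multiplication by $z$.

By \eqref{relations}, $y(t)=y(0)+O(t^3)$. The pencil $y(0)$ is the direct sum of the $(F_{d_j+1},K_{d_j+1})$ and of six pencils $(I,C)$, where $C$ runs over the companion matrices of $\beta,\alpha,\alpha,\gamma,\gamma,\gamma$. So $y(0)\sim x$, and we replace $x$ by $y(0)$.

Each basis vector is a power of $t$ times a vector independent of $t$. Hence $y(t)\sim y(1)$ for $t\ne0$. The pencil $y(1)$ has no eigenvalues, because the inclusion and multiplication by $\lambda-z$, for every $\lambda\in\C$, are injective.

(b) Consider the operator
\[
\phi=t^2\begin{bmatrix}0&1&\gamma\\-1/(\beta\gamma)&0&1\\-1/(\alpha\beta\gamma)&-1/(\alpha\gamma)&0\end{bmatrix}
\]
on $\C(t,z)^3$. It lowers the degree by at least $2$. We show that $\phi\Lambda\subset\Lambda$.

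A vector belongs to $\Lambda$ if its products with several polynomials in $z$ that have no common root belong to $\Lambda$. In particular, $b=te_3/(\alpha\gamma)$ and $b'=\tau_1/(\alpha\gamma)$ belong to $\Lambda$, because
\begin{gather*}
\alpha b=\tau_4,\qquad\gamma b=\tau_2,\\
\alpha\gamma b'=\tau_1,\qquad\beta\gamma b'=t^3a_2+t\tau_2,\qquad\alpha\beta b'=\alpha\tau_5+t\tau_4.
\end{gather*}
Using $\alpha+\beta+\gamma=0$, we compute
\begin{align*}
\phi a_1&=-b',&\phi\tau_1&=t^2\gamma b'+t^3b-t^4a_1,\\
\phi a_2&=ta_1-b,&\phi\tau_2&=-t^3a_1-\tau_3,\\
\phi a_3&=\gamma a_1+ta_2,&\phi\tau_4&=t^3a_1+t\tau_5,\\
\alpha\,\phi\tau_3&=-t^5a_1-t^3\tau_5,&\gamma\,\phi\tau_3&=t^5a_1+t^2\tau_3,\\
\beta\,\phi\tau_5&=\tau_6+t^3b,&\gamma\,\phi\tau_5&=t^4a_1-t^3b,
\end{align*}
and $\phi\tau_6=t^2\phi\tau_5$. So $\phi\Lambda\subset\Lambda$.

Thus $P=-z\phi$ and $Q=\phi$ map $M$ to $N$, and their matrices are polynomial in $t$. Since $\phi$ commutes with multiplication by $z$, we have $AP+BQ=0$ and $PA+QB=0$.

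(c) Let $U=(0,U')$, where $U':N\to M$ fixes $\tau_1$ and $z\tau_1$ and annihilates the other basis vectors. Adding a small multiple of $U$ to $x$ only moves the eigenvalue $0$, so $U\in T_xX$.

The number $\langle(P,Q),U\rangle=\tr(QU')$ is the coefficient of $\tau_1$ in $\phi\tau_1$ plus the coefficient of $z\tau_1$ in $z\phi\tau_1$. These coefficients are determined by the principal parts at $z=0$, because the other basis vectors have no pole there. By the table above, $\phi\tau_1$ has the same principal part at $0$ as $t^2\gamma b'=t^2\tau_1/\alpha$. So each of the two coefficients equals $t^2/\alpha(0)=-t^2/4$.
\end{proof}

\begin{remark}\label{r5.1}
Condition (w) is invariant under $C^2$ diffeomorphisms and holds at a generic point of $X$. It fails at $x$, whose eigenvalues $0,1,2,\frac23$ form a harmonic quadruple. So no local $C^2$ diffeomorphism that preserves the bundles takes $x$ to a generic pencil of its own bundle. Thus the homeomorphisms in Theorems \ref{t3.1} and \ref{t4.1} cannot be replaced by diffeomorphisms.
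\end{remark}

\begin{remark}\label{r5.2}
In Lemma \ref{l5.1}, the matrix $A$ does not depend on $t$, and the first component of $U$ is zero. So the same argument works in the affine space of pencils with $A=\left[\begin{smallmatrix}I\\0\end{smallmatrix}\right]$. After transposition, this is the space of control systems with $18$ states and $3$ inputs. Hence the Brunovsky--Kronecker stratification studied in \cite{fgp} is not Whitney regular in general. By Remark \ref{r4.1}, it is locally topologically trivial.
\end{remark}

\end{document}
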